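\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\NN{{\mathbb N}}
\newcommand\KK{{\mathbb K}}
\newcommand\wt{\operatorname{wt}}
\newcommand\inv{\operatorname{inv}}
\newcommand\mm{{\mathsf m}}
\newcommand\sss{{\mathsf s}}
\newcommand\calZ{{\mathcal Z}}
\newcommand\rev[1]{\overleftarrow{#1}}
\tikzset{tri/.style={x={(1.5cm,0cm)},y={(.75cm,1.3cm)}},
  lab/.style={fill=white,inner sep=1pt,font=\scriptsize}}

\begin{document}

\title[A motivic deformation of the direct sum product]
{A motivic deformation of the direct sum product, for any torus action}
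\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Direct sum of subspaces makes the homology of Grassmannians into a ring.
Knutson and Lederer gave a positive formula for this product in $K$-homology,
equivariantly for one circle. We give a positive formula for the motivic Chern
classes of Schubert cells, which depend on one more parameter $q$. It is
equivariant for the full torus, the coordinates of the two summands may be
interleaved in any way, and one of the two Grassmannians may be replaced by any
partial flag manifold.

The coefficients count puzzles in a trapezoid, with the equivariant pieces placed
according to a fixed tiling that records the torus action. One family of tilings
gives a $q$-deformation of the Knutson--Lederer ring with structure constants in
$\NN[q,t]$. Another gives a $q$-deformation of the positivity found in back stable
Schubert calculus.
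\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction, and the main results}

\subsection{The direct sum product}

Adding a subspace of $\CC^k$ to a subspace of $\CC^l$ defines a map
$$ \oplus:\ Gr_a(\CC^k)\times Gr_c(\CC^l)\to Gr_{a+c}(\CC^{k+l}). $$
In homology it multiplies Schubert classes by the Littlewood--Richardson rule.
In $K$-theory it was computed by Buch \cite{Buch02} and by Thomas and Yong \cite{TY}.
Equivariantly, the answer depends on how the coordinates of the summands are
interleaved. Knutson and Lederer \cite{KL} put one summand in the middle of the
other and let a circle act with two weights. This gives a commutative ring
$R^{K^S}$, and their main theorem computes its structure constants by counting
``$K$-DS pipe dreams''. The count is positive in the sense of \cite{AGM}.

Later work has kept this interleaving and let a larger torus act in the same way on
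both summands. Lam, Lee and Shimozono \cite{LLS,LLSK} studied the resulting
constants as coproduct coefficients of back stable Schubert and Grothendieck
polynomials, and Anderson \cite{And} proved their positivity in $K$-theory.
Positive formul\ae\ for the closely related double Edelman--Greene coefficients are
due to Gregory, Hamaker and Yu \cite{GHY} for vexillary permutations in $K$-theory,
and to Chou and Yu \cite{CY} for all permutations in cohomology.

Here we replace the structure sheaves of Schubert varieties by a one-parameter
deformation, the motivic Chern classes, for whose direct sums we know of no earlier
positive rule. We also allow every torus action and every interleaving.

\subsection{One more parameter}\label{ssec:classes}

Fix $d\geq1$. Let $Fl(\CC^n)$ be the space of flags
$\CC^n\supseteq G_1\supseteq\dots\supseteq G_d$, with one component for each choice
of dimensions. The case $d=1$ is that of Grassmannians. Flags are added term by term.
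A torus $T$ acts on the coordinate vectors $e_1,\dots,e_n$ by characters
$z_1,\dots,z_n$, written multiplicatively and not necessarily distinct.

A \defn{word} $\lambda\in\{0,\dots,d\}^n$ names the coordinate flag with
$G_i=\operatorname{span}\{e_a:\lambda_a\geq i\}$. Let $B$ be the Borel subgroup
preserving each $\operatorname{span}\{e_a,\dots,e_n\}$. The $B$-orbit of this flag
is the Schubert cell $X^\lambda_\circ$, with closure $X^\lambda$ and dimension
$$ |\lambda|:=\#\{a<b:\ \lambda_a>\lambda_b\}. $$
In particular $X^\lambda$ is a point when $\lambda$ is weakly increasing.

Choose an equivariant resolution $f:Y\to X^\lambda$ that is an isomorphism over the
cell, the rest of $Y$ being a simple normal crossings divisor $D$. Put
$$ [X^\lambda]_q:=\sum_p(-q)^p\,f_*[\Omega^p_Y(\log D)]\quad\in K^T_0(Fl(\CC^n))[q]. $$
Grothendieck--Serre duality takes this class to
$q^{|\lambda|}MC_{-1/q}(X^\lambda_\circ)$, where $MC_y$ is the equivariant motivic
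Chern class \cite{BSY,FRW,AMSS}. So it depends only on the cell. Since duality
commutes with proper pushforward, our formul\ae\ translate directly to $MC_y$.
We use the present normalization because $[X^\lambda]_0$ is the class of the
structure sheaf, Schubert varieties having rational singularities.
The same definition, applied to a product of resolutions, gives
$[X^\lambda\oplus X^\mu]_q=\oplus_*([X^\lambda]_q\boxtimes[X^\mu]_q)$.

From now on we invert $1-qw$ for every character $w$. The classes $[X^\lambda]_q$
then form a basis: they are triangular with respect to the structure sheaves, and
the diagonal entry is $\prod(1-qz_a/z_b)$ over the inversions of $\lambda$.
Positivity will be measured in $q$ and the quantities
$$ t(w):=\frac{w-1}{1-qw}. $$
At $q=0$ these become the quantities $w-1$ of \cite{AGM}.

Call a pair of words $(\lambda,\mu)$ \defn{separated} if each letter of $\mu$ other
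than $d$ is less than or equal to each letter of $\lambda$.
{\em For Grassmannians every pair is separated.} So is every pair in which $\mu$
uses only the letters $0$ and $d$. That case is the map
$(G_\bullet,W)\mapsto G_\bullet\oplus W$ on the product of an arbitrary partial flag
manifold and a Grassmannian.

\subsection{Frames}

Call the edges of the triangular lattice \defn{level} ($-$), \defn{rising} ($/$) and
\defn{falling} ($\backslash$). Consider the lattice trapezoid whose North side has
length $k$, whose West and East sides have length $l$, and whose South side has
length $n=k+l$. Sequences of edges are always read from left to right. Thus the West
side is read upward and the East side downward.

A \defn{frame} is a tiling of the trapezoid by unit triangles and unit rhombi, with a
character of $T$ on each edge of the tiling, such that
\begin{itemize}
\item the three sides of a triangle carry the same character, and
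\item opposite sides of a rhombus carry the same character.
\end{itemize}
A rhombus is \defn{right-leaning}, \defn{upright} or \defn{left-leaning} according
as it has no falling, no level or no rising sides. Its \defn{ratio} is, respectively,
the quotient of characters
$$ \frac{\text{level}}{\text{rising}},\qquad
   \frac{\text{rising}}{\text{falling}},\qquad
   \frac{\text{falling}}{\text{level}}. $$
The South characters are a rearrangement of the North and West characters together,
as one sees by following level and rising edges up from the South side.

Conversely, any such rearrangement that keeps the North characters in order comes
from a \defn{row frame}, built one horizontal strip at a time from the top.
All slanted edges of a strip carry its West character. The strip has exactly one
triangle, which inserts this character at the required place in the list of level
characters. The rhombi before the triangle lean right, and those after it lean left.
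See figure \ref{fig:frames}.

\begin{figure}[ht]
\begin{tikzpicture}[tri]
\draw (0,0)--(4,0)--(2,2)--(0,2)--cycle (0,1)--(3,1) (1,0)--(1,2) (2,1)--(2,2)
  (2,0)--(1,1) (3,0)--(2,1);
\foreach \a/\b/\c in {.5/0/1,1.5/0/2,2.5/0/3,3.5/0/4,.5/2/1,1.5/2/3,0/.5/2,0/1.5/4}
  \node[lab] at (\a,\b) {$z_{\c}$};
\foreach \a/\b/\c/\e in {.5/1.5/1/4,1.5/1.5/3/4,.5/.5/1/2,2/.5/2/3,3/.5/2/4}
  \node[blue] at (\a,\b) {$\frac{z_{\c}}{z_{\e}}$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[tri]
\draw (0,0)--(4,0)--(2,2)--(0,2)--cycle (0,1)--(3,1) (1,0)--(1,2) (2,1)--(2,2)
  (2,0)--(1,1) (1,0)--(0,1) (2,1)--(1,2);
\foreach \a/\b/\c in {1.33/1.33/1,1.67/1.67/2,2.33/1.33/3,.33/.33/4,.67/.67/5,1.33/.33/6}
  \node at (\a,\b) {\c};
\foreach \a/\b/\c in {1.5/0/x,2.5/0/y,.5/2/x,1.5/2/y,0/.5/x,0/1.5/y}
  \node[lab] at (\a,\b) {$\c$};
\node[lab] at (.5,0) {$\rev x$}; \node[lab] at (3.5,0) {$\rev y$};
\end{tikzpicture}
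\caption{Left: a row frame, with its ratios.
Right: the blocks of the frame used for corollary \ref{cor:diagonal}.}
\label{fig:frames}
\end{figure}

\subsection{Puzzles on a frame}\label{ssec:puzzles}

Enlarge the alphabet by one letter $*$, ordered by
$$ 0<1<\dots<d-1<*<d. $$
Slanted edges will be labeled by single letters, and level edges by sets of two
letters. Write $[\,\cdot\,]$ for $1$ or $0$ according as a statement is true or false.
For sets of letters $A,A'$ put
$$ \iota(A,A'):=\#\{(a,b)\in A\times A':b<a<*\},\qquad
   \kappa(A,A'):=\#\{(a,b)\in A\times A':a<*<b\}. $$
There are five kinds of \defn{pieces}.

\begin{center}
\begin{tikzpicture}[tri,baseline=.65cm]
\draw (0,0)--node[lab]{$ab$}(1,0)--node[lab]{$b$}(0,1)--node[lab]{$a$}(0,0);
\end{tikzpicture}\qquad
\begin{tikzpicture}[tri,baseline=.65cm]
\draw (0,1)--node[lab]{$ab$}(1,1)--node[lab]{$b$}(1,0)--node[lab]{$a$}(0,1);
\end{tikzpicture}\qquad
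\begin{tikzpicture}[tri,baseline=0cm]
\draw (0,0)--node[lab]{$a$}(0,1)--node[lab]{$b$}(1,0)--node[lab]{$b$}(1,-1)
  --node[lab]{$a$}(0,0);
\end{tikzpicture}\qquad
\begin{tikzpicture}[tri,baseline=.65cm]
\draw (0,0)--node[lab]{$a$}(0,1)--node[lab]{$A$}(1,1)--node[lab]{$b$}(1,0)
  --node[lab]{$A'$}(0,0);
\end{tikzpicture}\qquad
\begin{tikzpicture}[tri,baseline=.65cm]
\draw (1,0)--node[lab]{$a$}(0,1)--node[lab]{$A$}(1,1)--node[lab]{$b$}(2,0)
  --node[lab]{$A'$}(1,0);
\end{tikzpicture}

\medskip
\begin{tabular}{l|l|l}
piece & condition & exponent\\ \hline
up triangle & $a\neq b$ & $\iota(a,b)$\\
down triangle & $a\neq b$ & $\kappa(a,b)$\\
upright rhombus & none & $[a<*]+[b>*]$\\
right-leaning rhombus & $\{a\}\sqcup A=A'\sqcup\{b\}$
  & $\iota(a,A)+\kappa(A',b)+[a\geq *]-[b>*]$\\
left-leaning rhombus & $A\sqcup\{b\}=\{a\}\sqcup A'$
  & $\iota(A,b)+\kappa(a,A')+[b\leq *]-[a<*]$
\end{tabular}
\end{center}
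\medskip

\noindent In each piece, $a$ labels the left side or sides and $b$ the right.
The level side of a triangle is $\{a,b\}$. A leaning rhombus has top $A$ and bottom
$A'$, and involves three distinct letters. All exponents are nonnegative: if $a<*<b$
in a leaning rhombus, then its $\kappa$ term is at least $1$.

A \defn{filling} $P$ of a frame is obtained by cutting some of the rhombi into two
unit triangles, and then labeling the edges so that every tile is a piece.
Its \defn{weight} is
$$ \wt(P):=q^{\text{sum of the exponents}}
   \prod_{\text{uncut rhombi}}t(\text{ratio}). $$

Call an edge \defn{live} if its label contains exactly one of $*$ and $d$.
A piece has zero, two or four live sides. If it has two, join them by an arc.
If it has four, join the pairs that meet at an obtuse corner. These arcs form
disjoint curves, the \defn{pipes} of $P$.

Let $\lambda,\mu$ be words of lengths $k,l$, and let $c$ be the number of $d$s in
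$\mu$. A \defn{DS puzzle} for $(\lambda,\mu)$ is a filling in which
\begin{itemize}
\item the North labels are $\{\lambda_1,*\},\dots,\{\lambda_k,*\}$,
\item the West labels spell $\mu^*$, which is $\mu$ with each $d$ changed to $*$,
\item the East labels spell $d^c*^{l-c}$, and
\item {\em no pipe has both ends on the East side.}
\end{itemize}
Letters are conserved from the upper to the lower sides of each piece, and $n$ copies
of $*$ enter the trapezoid. So the South labels are
$\{\nu_1,*\},\dots,\{\nu_n,*\}$ for a word $\nu=\nu(P)$.

\begin{Theorem}\label{thm:main}
Fix a frame. Let $T$ act on $\CC^k$, $\CC^l$ and $\CC^n$ by its North, West and South
characters, and identify $\CC^k\oplus\CC^l$ with $\CC^n$ by any equivariant
permutation of the coordinates. If $(\lambda,\mu)$ is separated, then
$$ [X^\lambda\oplus X^\mu]_q=\sum_{\text{\rm DS puzzles $P$ for $(\lambda,\mu)$}}
   (-1)^{|\lambda|+|\mu|-|\nu(P)|}\ \wt(P)\ [X^{\nu(P)}]_q. $$
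At $q=0$ only pieces of exponent $0$ contribute, and the condition on pipes may be
dropped.
\end{Theorem}

\begin{example}\label{ex:small}
Let $d=1$, $k=0$ and $\mu=10$, and use the frame with one upright rhombus.
The direct sum map is the identity. Three fillings have the required boundary labels:
the two below, and the second one with its rhombus left uncut.
\begin{center}
\begin{tikzpicture}[tri]
\draw (0,0)--(2,0)--(0,2)--cycle (0,1)--(1,1)--(1,0)--cycle;
\draw[red,very thick] (.5,1.5)--(.5,.5)--(0,.5) (1.5,0)--(1.5,.5);
\foreach \a/\b/\c in {0/.5/*,0/1.5/0,.5/1.5/1,1.5/.5/*,.5/1/01,.5/.5/1,1/.5/0,.5/0/*1,1.5/0/0*}
  \node[lab] at (\a,\b) {$\c$};
\end{tikzpicture}\qquad\qquad
\begin{tikzpicture}[tri]
\draw (0,0)--(2,0)--(0,2)--cycle (0,1)--(1,1)--(1,0)--cycle;
\draw[red,very thick] (.5,1.5)--(.5,1)--(1,.5)--(1.5,.5) (.5,0)--(0,.5);
\foreach \a/\b/\c in {0/.5/*,0/1.5/0,.5/1.5/1,1.5/.5/*,.5/1/01,.5/.5/0,1/.5/1,.5/0/0*,1.5/0/*1}
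  \node[lab] at (\a,\b) {$\c$};
\end{tikzpicture}
\end{center}
Only the first satisfies the condition on pipes. It has weight $1$ and $\nu=10$.
\end{example}

\subsection{Positivity}

Absorb the signs by setting $\xi^\lambda:=(-1)^{|\lambda|}[X^\lambda]_q$, and write
$$ \oplus_*(\xi^\lambda\boxtimes\xi^\mu)=\sum_\nu c_{\lambda\mu}^\nu\,\xi^\nu. $$
Each of the next three corollaries comes from a choice of frame in which every
puzzle has a weight of the stated form.

\begin{Corollary}\label{cor:shuffle}
Let $T=(\CC^\times)^n$, interleave the coordinates of $\CC^k$ and $\CC^l$ in any way,
and let $(\lambda,\mu)$ be separated. On the row frame, theorem \ref{thm:main}
expresses $c_{\lambda\mu}^\nu$ as a sum of terms
$$ q^{j}\prod t(z_a/z_b),\qquad j\geq0, $$
each product running over distinct pairs $a<b$.
\end{Corollary}

Now fix characters $s_1,\dots,s_r$ of a torus $S$. Let $R_q$ be the direct sum of the
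$S$-equivariant $K$-homologies, with coefficients as in \S\ref{ssec:classes}, of all
Grassmannians of all representations
$s_1^{\oplus n_1}\oplus\dots\oplus s_r^{\oplus n_r}$.

\begin{Corollary}\label{cor:ring}
Direct sum makes $R_q$ a commutative associative ring, whose structure constants in
the basis $\{\xi^\lambda\}$ lie in $\NN[\,q,\ t(s_i/s_j):i<j\,]$.
\end{Corollary}

Take $S$ to be a circle with standard character $z$, let $(s_1,s_2)=(z,1)$, and keep
only the Grassmannians of $n_2$-planes. At $q=0$ this is the ring $R^{K^S}$. There
theorem \ref{thm:main} computes the same constants as the main theorem of \cite{KL},
with $17$ pieces in place of $82$ tiles. Prepending a $0$ or appending a $1$ to a word
does not change its cell. So for every $q$ we may identify such words, and we obtain a
deformation of the ring of symmetric functions with a basis indexed by partitions and
structure constants in $\NN[q,t]$, where $t=t(z)$.

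\begin{example}
Let $\lambda=\mu=10$. Use the row frame with North and West characters $(z,1)$ whose
upper triangle is at the far right and whose lower triangle is at the far left.
It has $17$ DS puzzles of nonzero weight, and they give
\begin{align*}
(\xi^{(1)})^2={}&q(1+t)^2\,\xi^{\varnothing}+(1+t)(1+q+qt)\,\xi^{(1)}
   +(1+t)\big(\xi^{(2)}+\xi^{(1,1)}\big)\\
 &+t(1+t)\,\xi^{(2,1)}+t^2\,\xi^{(2,2)}.
\end{align*}
As a check, pushing forward to a point sends $\xi^\nu$ to $(-1)^{|\nu|}$, and both
sides become $1$.
\end{example}

When the two summands carry the same characters, a different frame exhibits a
different positivity. Let $x=(x_1,\dots,x_r)$ and $y=(y_1,\dots,y_s)$ be lists of
characters, and let $\rev x,\rev y$ be their reversals.

\begin{Corollary}\label{cor:diagonal}
Let $T$ act on each summand by $(x,y)$ and on their sum by $(\rev x,x,y,\rev y)$.
If $(\lambda,\mu)$ is separated, then $c_{\lambda\mu}^\nu$ is a polynomial with
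nonnegative integer coefficients in $q$ and the $t(u/v)$, where $u$ precedes $v$ in
the list $(\rev x,\rev y)$.
If $\nu$ is constant on its first $r$ positions and on its last $s$ positions, then
$c_{\lambda\mu}^\nu$ is unchanged when $T$ acts on the sum by $(x,x,y,y)$ instead.
\end{Corollary}

Up to conventions, this last arrangement is the one by which \cite{And} realizes the
back stable coproduct, and the order on the characters is that of \cite{LLS}.

Two limitations should be stated. Corollary \ref{cor:diagonal} does not include the
bounds of \cite{And,CY} on how often each root occurs. And while the theorem covers
all Grassmannians, we have no rule for two flag manifolds that are not separated.
Already in ordinary cohomology those constants are Schubert structure constants of
flag manifolds with many steps \cite{BS}; see \cite{Lam,ST} for recent formul\ae\ for
the latter.

\subsection{Sources, and plan of the paper}

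Knutson and Lederer argue by degenerating interval positroid varieties \cite{K}.
We use the Yang--Baxter equation instead, following Zinn-Justin's approach \cite{ZJ}
to the puzzles of \cite{KT}. Our main debt is to Knutson and Zinn-Justin. In
\cite{KZJ2} they compute the {\em cup} product of motivic Segre classes by puzzles, by
reducing to fixed points, and they give a loop model for their nonequivariant
Grassmannian puzzles. The alphabet with one extra letter, and the triangles and
upright rhombi, are those of their rule for separated descents \cite{KZJ3}.
Rotated equivariant pieces appear in the proofs of \cite{Buch15}, and tilings with
triangular holes in \cite{AB}. A related expansion for six-vertex wave functions is
in \cite{GWZ}. What we add is the boundary condition that produces direct sums, the
cancellation along pipes that makes it positive, and the freedom to vary the frame.

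Section \ref{sec:R} collects the facts we need about $R$-matrices, with proofs.
In \S\ref{ssec:operator} we attach a signed sum to each frame, and in
\S\ref{ssec:cancel} we cancel its signs. In \S\ref{ssec:orders} and
\S\ref{ssec:fixed} we identify that sum with the direct sum map.
The theorem and its corollaries are assembled in \S\ref{ssec:proof}.

\section{$R$-matrices and motivic classes}\label{sec:R}

Scalars lie in the fraction field $\KK$ of $K^T_0(\mathrm{pt})[q]$.

\subsection{Merging and splitting}

Let $V_j$ have as basis the $j$-element sets of letters, and put $V=V_1$.
Let $\inv(A,A')$ count the pairs $(a,b)\in A\times A'$ with $a>b$. As in the web
calculus of \cite{MOY}, define $\mm:V_i\otimes V_j\to V_{i+j}$ and
$\sss:V_{i+j}\to V_i\otimes V_j$ by
$$ \mm(A\otimes A')=[A\cap A'=\varnothing]\,q^{\inv(A,A')}\,(A\cup A'),\qquad
   \sss(C)=\sum_{A\sqcup A'=C}A\otimes A'. $$
The map $\mm$ is associative and surjective, and $\sss$ is coassociative.
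On $V\otimes V$ put
$$ E:=\sss\mm,\qquad R(w):=1+t(w)E,\qquad M(w):=E+q\,t(w). $$
A subscript $i$ means that an operator acts on tensor factors $i,i+1$.
Since $\mm\sss=1+q$ on $V_2$, we have $\mm E=(1+q)\mm$ and $E^2=(1+q)E$.
Direct substitution gives
\begin{equation}\label{eq:t}
t(uv)\big(1-q\,t(u)t(v)\big)=t(u)+t(v)+(1+q)t(u)t(v),\qquad q\,t(w)\,t(1/qw)=1,
\end{equation}
where $1/qw$ means $(qw)^{-1}$. In particular $M(w)=q\,t(w)R(1/qw)$. Define also
\begin{align*}
L(w)&:=(\mm\otimes1)(1\otimes\sss)+t(w)\,\sss\mm\ :\ V\otimes V_2\to V_2\otimes V,\\
L'(w)&:=(1\otimes\mm)(\sss\otimes1)+t(w)\,\sss\mm\ :\ V_2\otimes V\to V\otimes V_2,
\end{align*}
where $\sss\mm$ passes through $V_3$.

\begin{Lemma}\label{lem:YBE}
We have $R(w)R(1/w)=1$ and $R_1(u)R_2(uv)R_1(v)=R_2(v)R_1(uv)R_2(u)$. Moreover
\begin{equation}\label{eq:fusion}
\begin{aligned}
(\mm\otimes1)\,M_2(1/w)R_1(w)&=L(w)\,(1\otimes\mm),\\
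(1\otimes\mm)\,M_1(1/w)R_2(w)&=L'(w)\,(\mm\otimes1).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
We first check that on $V_2\otimes V$,
\begin{equation}\label{eq:square}
(\mm\otimes1)E_2(\sss\otimes1)=q+\sss\mm.
\end{equation}
Apply both sides to $\{a,b\}\otimes c$, with $a<b$. If $c\in\{a,b\}$, both multiply it
by $q$. Otherwise both give $\{a,c\}\otimes b$ and $\{b,c\}\otimes a$ the coefficient
$q^{[a>c]+[b>c]}$. The coefficients of $\{a,b\}\otimes c$ are
$q^{[b>c]}+q^{1+[a>c]}$ and $q+q^{[a>c]+[b>c]}$, which agree for each of the three
positions of $c$. The mirror image of \eqref{eq:square} follows by reversing both the
tensor factors and the order of the alphabet.

Hence $E_1E_2E_1-qE_1=E_2E_1E_2-qE_2$, since each side merges all three factors and
then splits them. The two sides of the braid relation therefore differ by
$$ \big(t(u)+t(v)+(1+q)t(u)t(v)-t(uv)+q\,t(u)t(v)t(uv)\big)(E_1-E_2), $$
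which vanishes by \eqref{eq:t}. With $t=t(w)$ and $\bar t=t(1/w)$, equation
\eqref{eq:t} also gives $t+\bar t+(1+q)t\bar t=0$, and so $R(w)R(1/w)=1$. Finally
\eqref{eq:square} gives
$$ (\mm\otimes1)(E_2+q\bar t)(1+tE_1)
   =L(w)(1\otimes\mm)+q\big(t+\bar t+(1+q)t\bar t\big)(\mm\otimes1). $$
This is the first line of \eqref{eq:fusion}, and the second is its mirror image.
\end{proof}

\subsection{Reordering the coordinates}

In this subsection the characters $z_a$ are independent. Let $U\subset V$ be the span
of the letters other than $*$, so that words form a basis of $U^{\otimes n}$.
Each total order $<$ on the coordinates has its own Borel subgroup and its own
Schubert classes, indexed by words read in that order. It defines an isomorphism
$$ \Sigma_<:\ U^{\otimes n}\to K^T_0(Fl(\CC^n))\otimes\KK,\qquad
   \lambda\mapsto\xi^\lambda. $$
The next lemma is a form of the left Demazure--Lusztig recursion \cite{MNS,KZJ2}.

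\begin{Lemma}\label{lem:exchange}
Suppose $<'$ arises from $<$ by exchanging adjacent coordinates $a<b$, in positions
$i,i+1$. Then $\Sigma_{<'}=\Sigma_<\,R_i(z_a/z_b)$.
\end{Lemma}

\begin{proof}
Let $w=z_a/z_b$ and $t=t(w)$. The transposition $\sigma$ of $e_a$ and $e_b$ acts on
$K$-homology, exchanging $z_a$ with $z_b$, and $\Sigma_{<'}(\lambda)=\sigma\xi^\lambda$.
Let $Q$ be the minimal parabolic generated by $B$ and $\sigma$.
If $\lambda_i=\lambda_{i+1}$, then the cell is $Q$-stable and $E_i\lambda=0$, so the
two sides agree on $\lambda$.

Suppose $\lambda_i<\lambda_{i+1}$, and let $\lambda'$ be $\lambda$ with these letters
exchanged. Take a $B$-equivariant resolution $(Y,D)$ of $X^\lambda$, for instance a
Bott--Samelson resolution. Then $Q\times^BY$ resolves $X^{\lambda'}$, and its boundary
is $Q\times^BD$ together with the fiber over the point $B$ of $Q/B\cong\mathbb P^1$.
The logarithmic cotangent line of this $\mathbb P^1$ has character $1$ at $B$ and $w$
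at $\sigma B$. Localizing on $\mathbb P^1$ gives
$$ [X^{\lambda'}]_q=\frac{1-q}{1-w^{-1}}\,[X^\lambda]_q
   +\frac{1-qw}{1-w}\,\sigma[X^\lambda]_q. $$
Solving this, $\sigma\xi^\lambda=\xi^\lambda+t(\xi^\lambda+\xi^{\lambda'})$.
Adding $q[X^\lambda]_q$ to the displayed equation changes the first coefficient to
$(1-qw^{-1})/(1-w^{-1})$. So $\xi^{\lambda'}-q\xi^\lambda$ is $\sigma$-invariant, and
$\sigma\xi^{\lambda'}=\xi^{\lambda'}+qt(\xi^\lambda+\xi^{\lambda'})$.
These are the formul\ae\ for $R_i(w)\lambda$ and $R_i(w)\lambda'$.
\end{proof}

\subsection{Wiring diagrams}

A \defn{wiring diagram} is a sequence of crossings of adjacent strands, read downward.
Each strand carries a copy of $V$, a character, and a type, West or East.
Suppose that just before a crossing the left strand has character $u$ and the right
strand has character $v$. We assign to the crossing the operator
$$ \begin{array}{ll}
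R(v/u)&\text{if the types agree,}\\
M(u/v)&\text{if the types are (West, East),}\\
M(v/u)^{-1}&\text{if the types are (East, West).}
\end{array} $$
The last kind is allowed only when $u\neq v$. Then all these operators are defined,
because $M(w)^{-1}=R(qw)/(q\,t(w))$ and $q$ is an indeterminate.

\begin{Lemma}\label{lem:wiring}
The operator of a wiring diagram depends only on the sequences of types and
characters at its top and bottom.
\end{Lemma}

\begin{proof}
Since $R(1)=1$, we may delete each crossing of two strands having the same type and
character. This alters no other factor. Afterward the permutation of the strands is
determined by the top and bottom sequences.

Given two diagrams with the same permutation, replace the characters by independent
variables, one for each strand. Give a strand with variable $u$ the parameter $qu$ if
it is of West type, and $u$ otherwise. Each crossing is then a scalar times
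$R(\text{right parameter}/\text{left parameter})$. The scalar depends only on the
ordered pair of strands, and is inverted when the pair is reversed. By lemma
\ref{lem:YBE} these operators satisfy the relations of the symmetric group, so the two
diagrams have the same operator. Every factor in either diagram is regular at the
original characters, so we may specialize back.
\end{proof}

A \defn{cable} is a West strand followed immediately by an East strand of the same
character. Applying $\mm$ to a cable produces a copy of $V_2$. For a word $\nu$ put
$$ h(\nu):=\#\{a<b:\ \nu_a=d>\nu_b\},\qquad
   \widehat\nu:=q^{-h(\nu)}\,\{\nu_1,*\}\otimes\dots\otimes\{\nu_n,*\}, $$
and extend $\nu\mapsto\widehat\nu$ linearly.

\begin{Lemma}\label{lem:cable}
Let adjacent cables have characters $u\neq v$, from left to right, and put $w=v/u$.
The four crossings that exchange the cables descend, along $\mm\otimes\mm$, to an
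operator on $V_2\otimes V_2$. Applied in positions $i,i+1$, it sends $\widehat\nu$ to
$\widehat{R_i(w)\nu}$.
\end{Lemma}

\begin{proof}
Move the two strands of the left cable to the right, one at a time. The first to move
contributes $R_3(w)M_2(w)^{-1}=q^{-1}M_3(1/qw)R_2(qw)$, and the second contributes
$M_2(1/w)R_1(w)$. By \eqref{eq:fusion}, the four crossings followed by $\mm\otimes\mm$
equal
\begin{equation}\label{eq:cable}
q^{-1}(1\otimes\mm)\,(L(w)\otimes1)\,(1\otimes L(qw))\,(1\otimes1\otimes\mm).
\end{equation}
The mirror computation shows that this map also factors through
$\mm\otimes1\otimes1$. Hence it factors through $\mm\otimes\mm$.

For letters $a,b\neq*$, lift $\{a,*\}\otimes\{b,*\}$ to
$q^{-[a=d]}\,a\otimes*\otimes\{b,*\}$. We have
$$ q^{-1}L(qw)\big(*\otimes\{b,*\}\big)=q^{-[b=d]}\,\{b,*\}\otimes*. $$
Write $R(w)(a\otimes b)=\sum r_{a'b'}\,a'\otimes b'$. Then
$$ L(w)\big(a\otimes\{b,*\}\big)=q^{[a=d]}\sum r_{a'b'}\,\{a',*\}\otimes b'
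   \ +\ (\text{terms ending in }*). $$
The final merge in \eqref{eq:cable} kills the terms ending in $*$, and multiplies the
others by $q^{[b'=d]}$. So the coefficient of $\{a',*\}\otimes\{b',*\}$ is
$r_{a'b'}\,q^{[b'=d]-[b=d]}$. Here $a'b'$ is $ab$ or $ba$, and replacing $ab$ by
$a'b'$ in a word lowers $h$ by exactly $[b'=d]-[b=d]$.
\end{proof}

\section{From frames to direct sums, in four steps}

\subsection{The operator of a frame}\label{ssec:operator}

A line pointing straight down enters a tile through an \defn{upper side} and leaves
through a \defn{lower side}. From an upper side of a tile to a lower side, the height
of the midpoint drops, except when one crosses a leaning rhombus between its two
slanted sides. Such steps go right between rising edges and left between falling
edges, so they cannot form a cycle. We can therefore sweep a \defn{frontier} across a
frame, or across a filling, one tile at a time. It starts as the West, North and East
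sides, and ends as the South side. Each step replaces the upper sides of a tile by its
lower sides.

Put a copy of $V$ on each slanted edge and a copy of $V_2$ on each level edge.
Assign operators to the tiles of a frame $F$ as follows, $w$ being the ratio:
\begin{center}
\begin{tabular}{c|c|c|c|c}
up triangle & down triangle & upright & right-leaning & left-leaning\\ \hline
$\mm$ & $\sss$ & $M(w)$ & $L(w)$ & $L'(w)$
\end{tabular}
\end{center}
\smallskip
Their composite is a map
$\calZ_F:V^{\otimes l}\otimes V_2^{\otimes k}\otimes V^{\otimes l}\to V_2^{\otimes n}$.

The frame also has a wiring diagram. A West strand passes through each rising edge,
an East strand through each falling edge, and a cable through each level edge, all
with the character of that edge. An up triangle contains no crossing. A down triangle
contains the crossing $M(1)=\sss\mm$, and an upright rhombus contains $M(w)$.
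A leaning rhombus contains two crossings, as on the left sides of \eqref{eq:fusion}.
If $\mathcal W_F$ is the operator of this diagram, then tile by tile we find
\begin{equation}\label{eq:WZ}
\mm^{\otimes n}\circ\mathcal W_F=\calZ_F\circ(1\otimes\mm^{\otimes k}\otimes1).
\end{equation}

Fix words $\lambda,\mu$, not necessarily separated, with $c$ letters $d$ in $\mu$.
For each rearrangement $\rho$ of $d^c*^{l-c}$, let $\mathcal P_\rho$ be the set of all
fillings that have the North and West labels of a DS puzzle, and East labels $\rho$.
The word $\nu(P)$ is defined for these fillings as before.

\begin{Proposition}\label{prop:gauge}
There is an integer $e$, depending only on the multisets of letters of $\lambda$ and
$\mu$, such that
$$ \calZ_F(\mu^*\otimes\widehat\lambda\otimes\rho)
   =q^{e}\sum_{P\in\mathcal P_\rho}\wt(P)\,\widehat{\nu(P)}. $$
\end{Proposition}

\begin{proof}
The two summands in each of $M,L,L'$ correspond to cutting the rhombus and to leaving
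it whole. So the matrix entries of $\calZ_F$ are sums over fillings, weighted as in
\S\ref{ssec:puzzles} but with different exponents. These \defn{raw exponents} are
$0$ for a down triangle, $1$ for an upright rhombus, and $\inv(C,C')$ for an up
triangle or a leaning rhombus whose upper labels are $C,C'$.

For a labeled edge $\epsilon$ define
\begin{align*}
f(\epsilon)&:=[\epsilon\text{ is not falling}]-\#\{\text{letters $<*$ on }\epsilon\},\\
g(\epsilon)&:=[\epsilon\text{ is not rising}]-\#\{\text{letters $>*$ on }\epsilon\}.
\end{align*}
Let $\Phi$ be the sum of $f(\epsilon)g(\epsilon')$ over all pairs of frontier edges with
$\epsilon$ left of $\epsilon'$. Each of $f,g$ has the same total on the upper sides of
a piece as on the lower sides. So passing a piece changes $\Phi$ only by removing the
term of its two upper sides and adding the term of its two lower sides, where these
pairs exist. The results are:
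\begin{center}
\begin{tabular}{l|l|l}
piece & raw exponent minus upper term & lower term\\ \hline
up triangle & $\iota(a,b)$ & $0$\\
down triangle & $0$ & $\kappa(a,b)$\\
upright & $1-[a\geq*][b\leq*]$ & $[a<*][b>*]$\\
right-leaning & $\iota(a,A)+[a\geq*]$ & $\kappa(A',b)-[b>*]$\\
left-leaning & $\iota(A,b)+[b\leq*]$ & $\kappa(a,A')-[a<*]$
\end{tabular}
\end{center}
\smallskip
In each row the two entries add up to the exponent of \S\ref{ssec:puzzles}.
Hence the total exponent is the total raw exponent plus
$\Phi(\text{last frontier})-\Phi(\text{first frontier})$.

A level edge $\{a,*\}$ has $(f,g)=([a=d],[a<d])$. A West edge labeled $a$ has
$(f,g)=([a=*],0)$, and an East edge labeled $a$ has $(f,g)=(0,[a=*])$.
So $\Phi$ ends at $h(\nu)$ and starts at $h(\lambda)+e$, where
$e=c(k-c')+(c+c')(l-c)$ and $c'$ is the number of $d$s in $\lambda$.
\end{proof}

Let $N(\rho)$ count the pairs in $\rho$ consisting of a $*$ and a later $d$, and put
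$$ \Omega:=\sum_\rho(-q)^{N(\rho)}\rho,\qquad
   Z_F(\lambda\otimes\mu):=\sum_\rho(-q)^{N(\rho)}
   \sum_{P\in\mathcal P_\rho}\wt(P)\,\nu(P). $$
This defines a linear map $Z_F:U^{\otimes k}\otimes U^{\otimes l}\to U^{\otimes n}$, and
\begin{equation}\label{eq:Z}
\calZ_F(\mu^*\otimes\widehat\lambda\otimes\Omega)=q^e\,\widehat{Z_F(\lambda\otimes\mu)}.
\end{equation}
Since $\mm(d\otimes*-q\,{*}\otimes d)=0$, every $E_i$ kills $\Omega$. Thus
{\em every crossing of East strands fixes $\Omega$.} This is the reason for
introducing the signs, which we now remove.

\subsection{Cancellation along pipes}\label{ssec:cancel}

Orient the pipes so that they pass downward through live edges containing $d$, and
upward through live edges containing $*$. This is consistent, because the arcs are of
three kinds:
\begin{itemize}
\item \defn{through arcs}, joining an upper and a lower side that contain the same one
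of $*,d$;
\item \defn{cups}, joining two upper sides, one containing $*$ and the other $d$;
\item \defn{caps}, joining two lower sides, one containing $*$ and the other $d$.
\end{itemize}
Call a cup or cap \defn{positive} if its $d$ is on the left, and negative otherwise.
To \defn{reverse} a pipe, exchange $*$ and $d$ on every edge that it crosses.
The result is again a filling, with the same uncut rhombi and the same unoriented pipes.

\begin{Lemma}\label{lem:reverse}
Suppose a pipe runs from an East edge labeled $d$ to the East edge immediately below.
Reversing it lowers the total exponent by exactly $1$.
\end{Lemma}

\begin{proof}
On this pipe, let $\alpha$ be the number of positive cups minus the number of negative
cups. Define $\beta$ in the same way from the caps. The letters $*$ and $d$ compare
alike with all other letters. So reversal changes raw exponents only at cups, and it
lowers their total by $\alpha$. The first and last values of $\Phi$ are unchanged.
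It remains to show that $\alpha=1$.

Draw the pipe perpendicular to the edges it crosses, and measure the downward normal
of each edge by its angle from the vertical, which is $0$ or $\pm\pi/3$. Along a through
arc, the pipe turns by the change in this angle. Along a cup or cap it turns by an
additional $\pi$ if the arc is positive, and $-\pi$ if it is negative. The changes of
angle add up to zero, since the first and last edges are parallel. The pipe is a simple
curve in a half-plane, and it returns to the boundary line below its starting point, so
its total turning is $\pi$. Hence $\alpha+\beta=1$.

Next count the pairs of frontier edges with $d$ in the left one and $*$ in the right
one. As the frontier sweeps across the filling, this count drops by $1$ at each positive
cup, rises by $1$ at each positive cap, and is otherwise unchanged. Reversal lowers its
first value by $1$ and preserves its last value. Hence $\alpha-\beta=1$.
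\end{proof}

\begin{Proposition}\label{prop:cancel}
We have $Z_F(\lambda\otimes\mu)=\sum_P\wt(P)\,\nu(P)$, summed over the DS puzzles for
$(\lambda,\mu)$. A filling that has the boundary labels of a DS puzzle, but violates the
condition on pipes, has positive total exponent.
\end{Proposition}

\begin{proof}
All East edges are live, and pipes do not cross. So if some pipe has both ends on the
East side, then some pipe joins two adjacent East edges. Reverse the highest such pipe.
This is an involution on the fillings in $\bigcup_\rho\mathcal P_\rho$ that violate the
condition, and it preserves $\nu(P)$. When it changes $d*$ to $*d$ in $\rho$, it raises
$N(\rho)$ by $1$, and it divides the weight by $q$ by lemma \ref{lem:reverse}.
So these fillings cancel in pairs. If $\rho=d^c*^{l-c}$, the change can only be from
$d*$ to $*d$. The reversed filling has nonnegative exponent, which proves the second
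claim.

Now take a filling that remains. Every live boundary edge off the East side contains $*$.
Thus pipes can only leave through the North and West sides, and can only enter through
the South side. So each East $d$ is joined to the North or West side, and each East $*$
is joined to the South side. If a $*$ lay above a $d$, their pipes would cross.
Therefore $\rho=d^c*^{l-c}$ and $N(\rho)=0$.
\end{proof}

\subsection{Changing the frame}\label{ssec:orders}

\begin{Proposition}\label{prop:frames}
The map $Z_F$ depends only on the North, West and South characters of $F$.
\end{Proposition}

\begin{proof}
Suppose $F$ and $F'$ agree on these three sides. Following the East strands shows that
their East characters differ by a rearrangement. By lemma \ref{lem:wiring},
$\mathcal W_{F'}$ equals $\mathcal W_F$ preceded by some crossings of the last $l$
strands. These crossings fix $\Omega$. Now use \eqref{eq:WZ} and \eqref{eq:Z}.
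\end{proof}

Next let $I,J$ be disjoint sets of sizes $k,l$, and let $T=(\CC^\times)^{I\sqcup J}$.
Choose a total order $<$ on $I\sqcup J$ and an unrelated total order $\prec$ on $J$.
Write $<_I$ for the restriction of $<$ to $I$. Let $F$ be the row frame whose North,
West and South characters are the $z_a$, listed according to $<_I$, $\prec$ and $<$.
Define
$$ \Theta:=\Sigma_<\circ Z_F\circ(\Sigma_{<_I}\otimes\Sigma_\prec)^{-1}. $$
This map has the same source and target as $\oplus_*$, with scalars extended to $\KK$.

\begin{Proposition}\label{prop:orders}
The map $\Theta$ does not depend on the orders $<$ and $\prec$.
\end{Proposition}

\begin{proof}
Exchange two adjacent elements in one of the orders, with $a$ before $b$ originally.
Let $F'$ be the new frame, and write $R$ for $R(z_a/z_b)$ acting in the positions of
$a$ and $b$. In each of the following cases we compare two wiring diagrams by lemma
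\ref{lem:wiring}, and then apply \eqref{eq:WZ} and \eqref{eq:Z}.
\begin{enumerate}
\item Suppose $<$ changes, and $a,b$ are not both in $I$. Then $\mathcal W_F$ equals
$\mathcal W_{F'}$ followed by the exchange of the two South cables. By lemma
\ref{lem:cable}, $Z_F=R\,Z_{F'}$.
\item Suppose $<$ changes, and $a,b\in I$. Exchanging the North cables and then applying
$\mathcal W_F$ is the same as applying $\mathcal W_{F'}$ and then exchanging the South
cables. So $Z_F\,(R\otimes1)=R\,Z_{F'}$.
\item Suppose $\prec$ changes. Then $\mathcal W_{F'}$ equals $\mathcal W_F$ preceded by
a crossing of two West strands and a crossing of two East strands. The latter fixes
$\Omega$. The former is $R$, and it commutes with $\mu\mapsto\mu^*$, since that
substitution preserves the order of the letters. So $Z_{F'}=Z_F\,(1\otimes R)$.
\end{enumerate}
By lemma \ref{lem:exchange}, each of these identities says that $\Theta$ is unchanged.
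\end{proof}

\subsection{The fixed points}\label{ssec:fixed}

Torus-fixed points of $Fl(\CC^I)$ and $Fl(\CC^J)$ are given by functions
$\lambda:I\to\{0,\dots,d\}$ and $\mu:J\to\{0,\dots,d\}$. Whether such a pair is separated
depends only on the components that contain it.

\begin{Proposition}\label{prop:fixed}
If $(\lambda,\mu)$ is a separated pair of fixed points, then $\Theta$ sends the tensor
product of their classes to the class of their direct sum.
\end{Proposition}

\begin{proof}
By proposition \ref{prop:orders} we may choose the orders to suit the pair.
Let $J_1=\mu^{-1}(d)$, a set of size $c$, and let $J_0=J\setminus J_1$. Let $<$ list
first $J_0$ with $\mu$ weakly increasing, then $I$ with $\lambda$ weakly increasing, and
then $J_1$. Let $\prec$ list $J_0$ in the same order, followed by $J_1$ in the reverse
order. The two fixed points now have weakly increasing words. Because the pair is
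separated, so does their direct sum; call its word $\nu$. All three points are thus
Schubert varieties, and we must show that $Z_F(\lambda\otimes\mu)=\nu$.

Consider a filling in some $\mathcal P_\rho$. In each of the top $c$ strips the West
label is $*$, and the triangle of the frame is at the far right. A right-leaning rhombus
with left label $*$ and top label $\{a,*\}$ must be cut, since it lacks three distinct
letters. Its diagonal must then be $a$, its bottom $\{a,*\}$ and its right side $*$.
So the level labels pass through the strip unchanged, and $*$ arrives at the last
triangle. This forces the East label to be $d$, and a new level edge $\{d,*\}$ appears
on the right.

All $c$ letters $d$ of $\rho$ are now used, so the remaining East labels are $*$. In the
remaining strips the triangle of the frame is at the far left. By the mirror argument,
the level labels pass through unchanged, and a new level edge $\{\mu_j,*\}$ appears on
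the left.

Hence there is exactly one filling, and it has $N(\rho)=0$ and South word $\nu$.
Its pieces are triangles containing $*$, so its weight is $1$.
\end{proof}

\subsection{Proofs of theorem \ref{thm:main} and the corollaries}\label{ssec:proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
First take the full torus. By localization, the classes of the fixed points of each
component form a basis over $\KK$. So proposition \ref{prop:fixed} gives
$\Theta=\oplus_*$ on every separated pair of components. For any orders $<$ and $\prec$,
with row frame $F_0$, this says
$$ \oplus_*(\xi^\lambda\boxtimes\xi^\mu)=\Sigma_<\,Z_{F_0}(\lambda\otimes\mu). $$
The only denominators here have the form $1-qw$, and equivariant $K$-homology is a free
module. So the identity holds over the coefficient ring of \S\ref{ssec:classes}, and it
may be restricted to any torus that acts diagonally.

Now let $F$ be an arbitrary frame. By lemma \ref{lem:exchange} and $R(1)=1$, exchanging
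two adjacent coordinates of equal character acts trivially on $K$-homology. Any two
coordinates are adjacent in some order, so every equivariant permutation of the
coordinates acts trivially. The choice of identification is therefore immaterial.
We make it by following the West strands of $F$, and let $<$ be the South order on the
coordinates. If the North coordinates occur in their original order, then the
restricted row frame $F_0$ has the same North, West and South characters as $F$, and
$Z_F=Z_{F_0}$ by proposition \ref{prop:frames}.

In general $<_I$ may differ from the North order $<_N$. Choose a sequence of adjacent
exchanges leading from $<_N$ to $<_I$, and let $\mathcal R$ be the corresponding product
of $R$-matrices. Then $\Sigma_{<_N}=\Sigma_{<_I}\mathcal R$ by lemma \ref{lem:exchange}.
Precede the wiring diagram of $F_0$ by these exchanges of North cables, omitting those
between equal characters, for which $R=1$. The proof of proposition \ref{prop:frames},
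together with lemma \ref{lem:cable}, gives $Z_F=Z_{F_0}(\mathcal R\otimes1)$.
So the displayed identity holds with $Z_F$ in place of $Z_{F_0}$, when $\xi^\lambda$ is
taken in the North order.

Proposition \ref{prop:cancel} turns this identity into the sum over DS puzzles, and it
also gives the statement about $q=0$.
\end{proof}

\begin{proof}[Proof of corollaries \ref{cor:shuffle} and \ref{cor:ring}]
Consider the strip of the row frame that inserts coordinate $j$. Its right-leaning
rhombi have ratios $z_a/z_j$ with $a<j$, and its left-leaning rhombi have ratios
$z_j/z_b$ with $j<b$. A pair of coordinates meets at most once, in the strip that
inserts the later of the two to arrive. This proves corollary \ref{cor:shuffle}.

For corollary \ref{cor:ring}, interleave the coordinates so that the characters stay
sorted. Each ratio then restricts to some $s_i/s_j$ with $i\leq j$, and $t(1)=0$.
Direct sum is commutative and associative up to equivariant permutations of the
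coordinates, and we have seen that these act trivially.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:diagonal}]
Cut the trapezoid into two parallelograms and six large triangles, as on the right of
figure \ref{fig:frames}. The upper band has height $s$ and the lower band has height $r$.
Each parallelogram has a unique tiling by rhombi. In each large triangle, put a row of
unit triangles along one side, its base, and fill the rest with rhombi whose sides are
parallel to the other two. Choose the bases, and the characters on the sides, as follows.
\begin{center}
\renewcommand\arraystretch{1.2}
\begin{tabular}{l|cccccc}
triangle & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
base & level & left & left & right & right & level\\
left side & $y$ & $y$ & $\rev y$ & $x$ & $\rev x$ & $x$\\
level side & $y$ & $y$ & $\rev y$ & $\rev x$ & $x$ & $x$\\
right side & $y$ & $\rev y$ & $y$ & $\rev x$ & $x$ & $x$
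\end{tabular}
\end{center}
\smallskip
In each column, the characters on the base propagate through the rhombi to those listed
on the other two sides. Neighboring triangles agree on their common side. So this is a
frame, with North and West characters $(x,y)$ and South characters $(\rev x,x,y,\rev y)$.
The ratios are $y_j/y_i$ with $i<j$ in triangles 1--3, and $x_j/x_i$ with $i<j$ in
triangles 4--6. In both parallelograms they have the form $x_i/y_j$. Each ratio is thus
$u/v$ with $u$ before $v$ in $(\rev x,\rev y)$, and theorem \ref{thm:main} applies.

Finally, $R_i(w)$ does not change the coefficient of a word $\nu$ with
$\nu_i=\nu_{i+1}$. By lemma \ref{lem:exchange}, the coefficient $c_{\lambda\mu}^\nu$ is
therefore unaffected by reordering a block of consecutive coordinates on which $\nu$ is
constant.
\end{proof}

\end{document}
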